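\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\step}[1]{\smallskip\textbf{Step #1}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Noncrystallographic spherical unitary dual]
{The spherical unitary dual of noncrystallographic graded Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spherical unitary dual of the graded Hecke algebras of types $H_3$, $H_4$ and $I_2(m)$, for all positive parameters. In type $H_4$ exactly seven of the 413 dominant regions of the Catalan arrangement are unitary. Up to conjugacy, the full dual is the union of their closures with twelve polygons, three segments and eight isolated points. One of the seven regions contains no unitarily induced parameter, and it shows that the known description of the unitary regions for Weyl groups does \textit{not} extend to type $H_4$. The proofs use no computer calculation.
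\end{abstract}

\section{Introduction}

Barbasch and Moy reduced the unitarity of spherical representations of a split $p$-adic group to a question about a graded Hecke algebra~\cite{BM1,BM2}. That question was answered one root system at a time~\cite{BM3,Ba,C1,BC}. The generic part of the answer is a union of dominant regions in the Catalan arrangement, and Ciubotaru has recently described these regions uniformly~\cite{C2}.

A noncrystallographic root system has a graded Hecke algebra, but no group and no nilpotent orbits. Its modules were studied in~\cite{HO,K,KR,Ch1,Ch2}. As a first step toward its spherical unitary dual, Chen and Kriloff~\cite{CK} enumerated the dominant regions, finding 41 in type $H_3$ and 413 in type $H_4$. Here we determine the dual itself, including all singular and reducible parameters. We know of no earlier determination of even the unitary regions in types $H_3$ and $H_4$.

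To state the results we fix some notation. Let $\Phi$ be a root system of unit vectors spanning a Euclidean space $V$, with reflection group $W$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Let $k_\alpha>0$ be $W$-invariant, with $k_\alpha=1$ in types $H_3$ and $H_4$. The graded Hecke algebra $\HH=\mathbb C[W]\otimes S(V_{\mathbb C})$ has relations
\[ s_\alpha\xi-s_\alpha(\xi)s_\alpha=2k_\alpha(\alpha\mid\xi)
\qquad(\alpha\text{ simple},\ \xi\in V). \]
Put $\tilde\xi=\xi-\sum_{\alpha>0}k_\alpha(\alpha\mid\xi)s_\alpha$. A module is \textit{unitary} if it has a positive definite Hermitian form for which $w^*=w^{-1}$ and $\tilde\xi^*=-\tilde\xi$. It is \textit{spherical} if it has a nonzero $W$-fixed vector. There is one simple spherical module $L(\nu)$ for each central character $W\nu$, and the problem is to find
\[ \U=\{\nu\in V\mid L(\nu)\text{ is unitary}\}. \]
The usual reduction~\cite{BM2} brings nonreal parameters back to this problem for parabolic subgroups. The hyperplanes $(\beta\mid\nu)=k_\beta$ cut the dominant chamber into \textit{regions}. As in~\cite{CK}, a region is labelled by its increasing set $I=\{\beta>0\mid(\beta\mid\nu)>k_\beta\}$, or by the antichain of minimal elements of $I$.

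In Section~\ref{se:small}, Theorems~\ref{thm:dihedral} and~\ref{thm:H3} give $\U$ in types $I_2(m)$ and $H_3$. The main result is Theorem~\ref{thm:H4} in Section~\ref{se:H4}, which gives $\U$ in type $H_4$. With the numbering of roots in~\cite[Figure 2]{CK}, the unitary regions are those with antichains
\[ \emptyset,\quad\{\alpha_{59}\},\quad\{\alpha_{57}\},\quad\{\alpha_{55}\},\quad
\{\alpha_{51}\},\quad\{\alpha_{51},\alpha_{52}\},\quad\{\alpha_{47},\alpha_{48}\}. \]
Together with the crystallographic results, this settles the equal parameter problem for every finite Coxeter group.

The answer differs from the crystallographic one in two ways. First, for Weyl groups with equal parameters the number of unitary regions is a power of two, and they are generated by a theorem of Yu: unitarity is unchanged on crossing two successive walls whose roots meet at $60^\circ$ (see~\cite{C2}). In type $H_4$ such a move joins the unitary region $\{\alpha_{47},\alpha_{48}\}$ to the nonunitary region $\{\alpha_{48},\alpha_{51}\}$. Second, the region $\{\alpha_{47},\alpha_{48}\}$ and two of the polygons contain no unitarily induced parameter in their interiors. We prove that they are unitary by following exact signatures through nonunitary territory.

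Our use of deformation and unitary induction follows~\cite{BM3,BC}. We also use Vogan's formula for the change of signature~\cite{V}, the Dirac inequality of~\cite{BCT}, Chan's orthogonality theorem for discrete series~\cite{Ch2}, and the distinguished points of Heckman and Opdam~\cite{HO}. Lemma~\ref{lem:regions}(iv) is modelled on the signature formula for the reflection representation in~\cite[Section 2]{C2}. The formula survives here after the reflection representation is replaced by its Galois conjugate, and height by depth. The numerical data are collected in the Appendix.

\section{Properties of Spherical Modules}\label{se:properties}

Throughout, central characters are real, and
\[ \tau=\tfrac{1+\sqrt5}2,\quad u=\tau^{-1},\quad \kappa=\sqrt5\,u^2,\quad
\delta=2\sqrt5-3,\quad \epsilon=3u^3. \]
Thus $\kappa\approx0.854$, $\delta\approx1.472$ and $\epsilon\approx0.708$.

\subsection{The invariant form}
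Let $e=|W|^{-1}\sum w$, and let $v$ be a spherical vector in a module with central character $\nu$. For $p\in S(V)$, Macdonald's formula says that
\begin{equation}\label{eq:mac}
e\,p\,v=\frac1{|W|}\sum_{w\in W}c(w\nu)p(w\nu)\,v,\qquad
c(\nu)=\prod_{\alpha>0}\Bigl(1+\frac{k_\alpha}{(\alpha\mid\nu)}\Bigr),
\end{equation}
where the sum is a polynomial in $\nu$. The module $L(\nu)$ is Hermitian exactly when $-\nu\in W\nu$, and then $eb^*av=\langle av,bv\rangle v$ defines its form. Write $\sig(\nu)$ for the number of positive eigenvalues minus the number of negative ones.

Pulled back to $\HH e$, the form depends polynomially on $\nu$. Hence $\U$ is closed, and $\sig$ is locally constant on any set of Hermitian parameters where $\dim L(\nu)$ is constant. Unitary induction multiplies a signature by the index. In type $H_4$ \textit{we divide all dimensions and signatures by $120$}, so that induction from $H_3$ preserves them.

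\subsection{Standard facts}
Call a module \textit{tempered} if all its weights $\mu$ satisfy $(\mu\mid\omega_i)\ge0$ for all $i$. Call a simple module a \textit{discrete series} if all these inequalities are strict. This is the $p$-adic convention twisted by the Iwahori--Matsumoto involution, so the trivial module is a discrete series. The following facts hold for all finite reflection groups; see~\cite{KR}, and also~\cite{BM3,E,L}.

\begin{enumerate}
\item[(F1)] For dominant $\nu$, the module $L(\nu)$ is the image of an operator on the principal series $\mathbb C[W]$, given by $A(\nu)=\prod_j(k_{\beta_j}+(\beta_j\mid\nu)s_{i_j})$. Here $\prod s_{i_j}$ is a reduced word for $w_0$, and the $\beta_j$ are its inversions. This operator also gives the form. The principal series is simple exactly when no root has $(\beta\mid\nu)=k_\beta$.
\item[(F2)] Let $\nu$ be regular dominant and $\Lambda=\{\beta>0\mid(\beta\mid\nu)=k_\beta\}$. The weights $w\nu$ of the principal series are sorted into constituents by the set $\{\beta\in\Lambda\mid w\beta<0\}$, and $L(\nu)$ belongs to the empty set. In particular, if $\Lambda$ is a basis and $\nu=\sum c_\beta\beta$ with all $c_\beta\ne0$, the set $\{\beta\mid c_\beta<0\}$ gives a discrete series.
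\item[(F3)] Induction from a parabolic subalgebra preserves simplicity if no root $\alpha$ outside it takes a value $0$ or $\pm k_\alpha$ at $\nu$.
\item[(F4)] Each simple module $Y$ is the unique simple quotient of a standard module, induced from a simple tempered module twisted by an antidominant vector $\eta$. Put $\ell(Y)^2=|\nu|^2-|\eta|^2$. All other constituents of the standard module have larger $\ell$. Each simple tempered module is a constituent of one induced from a discrete series.
\end{enumerate}

\subsection{Flats}
Let $M$ be a parabolic subgroup, possibly trivial, whose roots span $V_M$. Let $\sigma$ be a discrete series of $\HH_M$ with central character $\lambda\in V_M$. We call $F=\lambda+V_M^\perp$ a \textit{flat} with \textit{center} $\lambda$, and call it spherical if $\sigma$ is. For $\nu=\lambda+\eta\in F$, conjugate so that $M$ is standard and $-\eta$ is dominant, and put $X=X_F(\nu)=\Ind(\sigma\otimes\mathbb C_\eta)$. The \textit{type} of $\nu$ is a spherical flat through $\nu$ with $|\lambda|$ maximal.

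In every flat of positive dimension considered here, $\lambda$ is regular for $M$ and conjugate to $-\lambda$. For each parabolic subgroup $N\supset M$ of rank one more, and not fixing $\eta$, put
\[ C_N=\prod_{\alpha\in\Phi_N,\ (\alpha\mid\eta)>0}\Bigl(1-\frac{k_\alpha}{(\alpha\mid\nu)}\Bigr),
\qquad C=\prod_N C_N. \]
We regard $C_N$ as a rational function of the length of the projection of $\eta$ to $V_N$, with common factors cancelled. Its positive zeros define the \textit{walls} of $F$, and these cut $F$ into \textit{cells}.

\begin{lemma}\label{lem:type}
Let $F$ be a spherical flat through $\nu$. The following are equivalent: $\nu$ has type $F$; $\ell(L(\nu))=|\lambda|$; $C\ne0$ at $\nu$.
\end{lemma}

\begin{proof}
The module $L(\nu)$ is a constituent of $X$, so $\ell(L(\nu))\ge|\lambda|$. By (F4) it is also a constituent of $X_{F'}(\nu)$ for some flat $F'$ with $|\lambda'|=\ell(L(\nu))$, and $F'$ must be spherical. This gives the first equivalence.

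Let $W_\eta$ be the stabilizer of $\eta$. The weights of $X$ are the $w(\mu+\eta)$, with $w$ minimal in $wM$ and $\mu$ a weight of $\sigma$. Since $\mu$ is a positive combination of simple roots of $M$, we have $(w(\mu+\eta)\mid\eta)\le|\eta|^2$, with equality only for $w\in W_\eta$. Let $\pi$ be the spectral projector of $\eta\in\HH$ for this top eigenvalue. The constituents with $\ell=|\lambda|$ are those on which $\pi\ne0$.

The projector extends continuously to nearby points of $F$. Applying~\eqref{eq:mac} at regular points and passing to the limit gives
\begin{equation}\label{eq:mass}
e\,p\,\pi v=\frac{|W_\eta|}{|W|}\,C\,\phi(p)\,v,
\end{equation}
where $\phi(p)$ is the scalar in~\eqref{eq:mac} for $W_\eta$. If $C\neq0$, take $p=1$ to see that $\pi v\ne0$ in $L(\nu)$. If $C=0$, then $\HH\pi v$ has no spherical vector. Thus $\pi v=0$ in $L(\nu)=S(V)v$, and $\pi$ vanishes there.
\end{proof}

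\begin{lemma}\label{lem:cross}
Suppose $-1\in W$. Let $\nu_t$ move along a line in $F$, with $X$ simple for small $t\neq0$. Suppose that $W_\eta=M$ at $t=0$, and that $C$ has a simple zero there.
\begin{enumerate}
\item[(i)] The modules on the two sides of $\nu_0$ are not both unitary.
\item[(ii)] If $X$ has only two constituents $L(\nu_0)$ and $J$ at $t=0$, the two signatures satisfy
\begin{equation}\label{eq:cross}
\sig_++\sig_-=2\,\sig(\nu_0).
\end{equation}
For a $W$-module $E$, the determinant of the form on $\mathrm{Hom}_W(E,X)$ changes sign exactly when $\dim\mathrm{Hom}_W(E,J)$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize the form on $X$ by $\langle v,v\rangle=1$. Since $\xi^*=w_0\xi w_0$, the elements of $V$ are self-adjoint for the form $\langle w_0\,\cdot,\cdot\rangle$. So $\pi X\cong\sigma$ is an orthogonal summand, and on it this form is a rational function of $t$ times a fixed nondegenerate form. The vector $\pi v$ is a real rational multiple of the spherical vector of $\sigma$. By~\eqref{eq:mass} its norm is a constant multiple of $C$. The rational function therefore has odd order.

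Thus the Langlands quotient lies in an odd layer of the Jantzen filtration, while $L(\nu_0)$ lies in layer zero. Exactly the odd layers change sign at $t=0$~\cite{V}. Both statements follow.
\end{proof}

\begin{proposition}\label{prop:dirac}
Let $\SP$ be a spin module for the Clifford algebra of $V$, with $\xi^2=|\xi|^2$, and put $Z=\sum_{\alpha>0}k_\alpha s_\alpha\otimes\alpha$. Let $Y$ have central character $\nu$.
\begin{enumerate}
\item[(i)] If $Y$ is unitary, every eigenvalue of $Z^2$ on $Y\otimes\SP$ is at least $|\nu|^2$.
\item[(ii)] Every discrete series is unitary.
\item[(iii)] The number of discrete series is at most the number of elliptic classes of $W$. In even rank, a discrete series has $|\nu|^2$ as an eigenvalue of $Z^2$. In type $H_4$, distinct discrete series account for distinct entries of Table~\ref{ta:dirac}.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This is the Dirac inequality~\cite{BCT}. For an orthonormal basis $\xi_i$, the operator $D=\sum\tilde\xi_i\otimes\xi_i$ anticommutes with $Z$, and $(D+Z)^2=|\nu|^2$. So $D^2=|\nu|^2-Z^2$, and $D$ is skew-adjoint.

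(ii) We use the model of~\cite{HO,COT}. For $y\in Y$ put $f_y(\xi)=w^{-1}\exp(-w\xi)\,wy$, where $w\xi$ is dominant. This is a continuous, exponentially decaying function from $V$ to $Y$. The group acts by $f_{wy}(\xi)=wf_y(w^{-1}\xi)$, and for $\zeta\in V$,
\[ f_{\tilde\zeta y}(\xi)=-\partial_\zeta f_y(\xi)
-\sum_{\alpha>0}k_\alpha(\alpha\mid\zeta)\,\mathrm{sgn}(\alpha\mid\xi)\,f_{s_\alpha y}(\xi). \]
This operator is skew-adjoint for the $L^2$ product defined by a $W$-invariant norm on $Y$.

(iii) Chan~\cite{Ch2} proves, for all finite reflection groups, that the discrete series are orthonormal for the pairing $|W|^{-1}\sum\det(1-w)\chi(w)\overline{\chi'(w)}$. This gives the count. In even rank the character of $\SP^+-\SP^-$ has squared modulus $\det(1-w)$. So the virtual characters $Y\otimes(\SP^+-\SP^-)$ of the double cover of the rotation subgroup are orthogonal of squared norm~2. Each is the difference of two irreducibles interchanged by a reflection. On these isotypic components $D$ cannot be invertible, and therefore $Z^2=|\nu|^2$ there.
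\end{proof}

\begin{lemma}\label{lem:center}
Let $M$ be a maximal parabolic subgroup of $N$, with fundamental weight $\omega$, and let $\sigma$ be spherical. Then $\Ind_M^N\sigma$ is simple if $-\omega\notin N\omega$, or if $C_N$ has a simple pole at $0$.
\end{lemma}

\begin{proof}
The module is unitary, and by Frobenius reciprocity each simple summand contains $\sigma$ with $\omega$ acting by zero. A weight $w\mu$ has $(w\mu\mid\omega)>0$ unless $w^{-1}\omega=\pm\omega$. So the generalized kernel of $\omega$ has length one over $\HH_M$ if $-\omega\notin N\omega$, and length two otherwise. If the module is reducible, the length is two and $\omega$ acts by zero on this space.

Let $\pi_0$ be the projector onto it. Deform to $\lambda+t\omega$ and apply~\eqref{eq:mac}. We find that $e\,\omega\pi_0v$ is a nonzero multiple of $\lim_{t\to0}t\,(C_N(t)-C_N(-t))\,v$. This does not vanish if $C_N$ has a simple pole.
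\end{proof}

\subsection{Flats in types $H_3$ and $H_4$}\label{se:flats}
We write $i$ for the root $\alpha_i$ of~\cite[Figure 2]{CK}, and use this numbering for $H_3$ as well. The groups $A_r$, $I_2(5)$ and $H_3$ have one, two and four elliptic classes. So (F2) supplies all their discrete series, as follows.

For $A_r$ there is only the trivial module. For $I_2(5)$ there are the trivial module, labelled $I_5$, and a three-dimensional spherical module $I_5'$, for which $\Lambda$ is a pair of roots at $72^\circ$. For $H_3$ the four antichains
\[ \{1,2,3\},\qquad\{3,5,6\},\qquad\{9,10,11\},\qquad\{5,6,7\} \]
give modules $H$, $H'$, $H''$ and $H^\circ$. Only the last has a negative coefficient $c_\beta$, and it is the nonspherical module of~\cite{K}. Counting chambers in the cones of (F2) gives dimensions $1$, $4$, $13$ and $3$.

We name a flat after its discrete series; see Table~\ref{ta:flats}. The only nonspherical flats of positive dimension are the lines $H^\circ$ in type $H_4$. Each lies in a plane $I_5$, because $\alpha_6$ and $\alpha_7$ meet at $144^\circ$.

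Table~\ref{ta:C} lists the functions $C_N$ that we need, with the types at their zeros. At each labelled zero, the module induced to $N$ has length two. For regular zeros this is (F2). There are four singular ones: $t=1$ in row 4, $t=\sqrt5$ in row 6, and $t=u^2,1$ in row 8. At each of these, comparison of $|\nu|^2$ with Table~\ref{ta:flats} leaves only one kind of flat with a longer center. (For the last one, note that $|\nu|^2-2=8-3\tau$ is not a square in $\mathbb Q(\tau)$, which excludes $A_1^2$.) The module induced from that flat is simple, by (F4) and Lemma~\ref{lem:center}. So every constituent but the Langlands quotient is $L(\nu)$, which occurs once. By (F3), Lemma~\ref{lem:cross}(ii) therefore applies at a generic point of each labelled wall.

\begin{corollary}\label{cor:standard}
Let $W$ be of type $H_3$ or $H_4$, and let $\nu$ have type $F$ and $\eta\ne0$. In type $H_4$ exclude the case that $F=I_5$ and $\nu$ lies on a line $H^\circ$.
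\begin{enumerate}
\item[(i)] If no discrete series has central character $\nu$, then $X=L(\nu)$, and $\sig$ is constant near $\nu$ in $F$.
\item[(ii)] If $\nu\in\U$, every eigenvalue of $Z^2$ on $X\otimes\SP$ is at least $|\nu|^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The module $\Ind_M^{W_\eta}\sigma$ is simple. For $M$ trivial this is (F1). For $M=A_1$ it also follows from (F1), since only one root takes the value $1$ at $\lambda$. In the other cases it follows from Lemma~\ref{lem:center} and Table~\ref{ta:C}. So $X$ is a standard module with quotient $L(\nu)$.

Any other constituent comes from a flat through $\nu$ with a longer center. That flat is nonspherical, and by our hypothesis it is a point. So the constituent is a discrete series. This gives (i), and Proposition~\ref{prop:dirac} gives (ii).
\end{proof}

Let $V'$ be the Galois conjugate of $V$ in types $H_3$ and $H_4$. Let $d(\beta)$ be the \textit{depth} of $\beta$, that is, its row in~\cite[Figure 2]{CK}. Put $n(I)=\sum_{\beta\in I}(-1)^{d(\beta)-1}$.

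\begin{lemma}\label{lem:regions}
Suppose $-1\in W$, and let $R$ be a region with increasing set $I$. In (iii) and (iv) let $W$ be of type $H_3$ or $H_4$.
\begin{enumerate}
\item[(i)] If $|I|$ is odd, the signature on $R$ is zero.
\item[(ii)] If $|I|$ is even, and a generic point of a facet $(\beta\mid\nu)=k_\beta$ of $R$ is unitary, then $R$ is unitary.
\item[(iii)] If $s_iI=I$, then the form on $R$ is a deformation of a form unitarily induced from $\Phi\cap\alpha_i^\perp$. The inducing region has increasing set $I\cap\alpha_i^\perp$.
\item[(iv)] The form on $\mathrm{Hom}_W(V',L(\nu))$ has $n(I)$ negative eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
The involution $w\mapsto\det(w)w$, $\xi\mapsto-\xi$ commutes with $*$ and preserves every central character.

(i) It carries the simple principal series to itself, and multiplies the form by its sign on the determinant character of $W$. By (F1) that sign is $(-1)^{|I|}$.

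(ii) On the facet it interchanges the two constituents, so both are unitary. By Lemma~\ref{lem:cross} one of the two adjacent regions is unitary, and by (i) it is $R$.

(iii) For $\nu\in R$, the point $\frac12(\nu+s_i\nu)$ is dominant and has the same set $I$. It lies in $\alpha_i^\perp$, which is spanned by a parabolic subsystem whose group contains $-1$.

(iv) The determinant of $A(\nu)$ on $V'$ is a positive multiple of $\prod_{\beta>0}(1-(\beta\mid\nu))$. So adding $\beta$ to $I$ changes the number of negative eigenvalues by $\pm1$.

This sign is constant along the hyperplane of $\beta$ in the open chamber. Indeed, at a generic crossing with a second hyperplane, $L(\nu)$ is induced from $A_1^2$, $A_2$, $I_5$ or $I_5'$. In each case $A(\nu)$ has corank two on $V'$. Let $a$ and $b$ be local equations of the hyperplanes. The singular $2\times2$ block has linear part $aP+bQ$, with determinant a nonzero multiple of $ab$. Hence $P$ and $Q$ have rank one and different kernels, and the two crossings act independently.

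If $s_i\beta>\beta$, the signs for $\beta$ and $s_i\beta$ are opposite. To see this, cross both hyperplanes together at a generic point of $\alpha_i^\perp$. The inducing region in (iii) does not change, and so neither does the signature.

Finally, far from all hyperplanes $A(\nu)$ is asymptotic to a positive multiple of $w_0=-1$, so it is negative definite on $V'$. Thus simple roots have sign $+1$. Since $n(\Phi^+)=\dim V$, the formula follows.
\end{proof}

Suppose that $\nu\in\U$ has type $A_1$ and that $X$ is simple. Then nearby generic points of the same hyperplane are unitary. By (i) and (ii), \textit{$\nu$ is conjugate to a point in the closure of a unitary region}.

\section{Unitary Parameters for Types $I_2(m)$ and $H_3$}\label{se:small}

Put $\theta=\pi/m$. For even $m$ let $k_1\ge k_2$ be the two parameters. For odd $j$ with $0<j<m$, choose roots $\beta$ and $\gamma$ in the first and second orbits with $(\beta\mid\gamma)=-\cos j\theta$. Define $\nu_j$ by $(\beta\mid\nu_j)=k_1$ and $(\gamma\mid\nu_j)=k_2$, and put $r=\min|\nu_j|$.

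\begin{theorem}\label{thm:dihedral}
In type $I_2(m)$ the set $\U$ consists of the $W$-conjugates of the following.
\begin{enumerate}
\item[(i)] For odd $m$: the points $t\beta$, where $\beta$ is a root and either $0\le t\le k$ or $t=k/\cos j\theta$ with $1\le j<m/2$.
\item[(ii)] For even $m$: the points $\nu_j$ with $k_2+k_1\cos j\theta>0$, and the closures of the regions which have $|I|$ even and lie in the disc $|\nu|\le r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The Hermitian parameters are the multiples of roots. Deformation from $0$ gives $0\le t\le k$. The remaining reducibility points are $t=k/\cos j\theta$, where $L(\nu)$ is a discrete series by (F2). At any other $t>k$, an odd number of roots exceed $k$, so the form is negative on the determinant character.

(ii) The eigenvalues of $Z^2$ are
\[ \frac{k_1^2+k_2^2+2k_1k_2\cos j\theta}{\sin^2j\theta}=|\nu_j|^2 \qquad(j\text{ odd}). \]
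So no discrete series has $|\nu|<r$. On the line $k_1\beta+\beta^\perp$, the function $C$ is the quotient of $\prod_{j\text{ odd}}(t-t_j)$ by $\prod_{m/2\le i<m}(t-k_1\cot i\theta)$, where $t_j=(k_2+k_1\cos j\theta)/\sin j\theta$. The points $\pm t_j$ are conjugate to $\nu_j$. The same holds on the other line, with $k_1$ and $k_2$ exchanged.

By (F1) a discrete series lies on one of these lines. Lemma~\ref{lem:type} then shows that, apart from the centers of the lines, the spherical discrete series are the $\nu_j$ with $t_j>0$. They are unitary.

For any other $\nu$ that is not a center, the constituents of $X$ other than $L(\nu)$ are discrete series. All eigenvalues of $Z^2$ occur on $X\otimes\SP$, so $\nu\in\U$ forces $|\nu|\le r$. On a line that meets the open disc, $X$ is simple inside the disc, by (F4) and Lemma~\ref{lem:center}. Hence these chords are unitary. Lemma~\ref{lem:regions} now identifies the unitary regions, and shows that their closures cover the chords. If the first line is tangent to the disc, its center is an endpoint of a chord on a line of the second kind.
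\end{proof}

\begin{theorem}\label{thm:H3}
In type $H_3$ the set $\U$ consists of the $W$-conjugates of the following:
\begin{enumerate}
\item[(i)] the closures of the regions with antichains $\emptyset$, $\{21\}$ and $\{13\}$;
\item[(ii)] the segment $|\nu|^2\le11-4\sqrt5$ on the line $I_5'$, the segments $|\nu|^2\le31-12\sqrt5$ on the lines $A_1^2$ and $A_2$, and the segment $|\nu|^2\le11$ on the line $I_5$;
\item[(iii)] the points $H'$ and $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The spherical discrete series $H$, $H'$ and $H''$ are unitary, and $H''$ is an endpoint in (ii). Each line is unitary from its center up to its first reducibility point, by Lemma~\ref{lem:center} and Corollary~\ref{cor:standard}(i). This gives the segments in (ii). Formula~\eqref{eq:cross} gives the subsequent signatures, in the coordinate $t$ of Table~\ref{ta:C}:
\begin{equation}\label{eq:H3}
\begin{array}{lll}
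A_2: & 20,\ 6 & \text{on the intervals ending at } u^4,\ 1;\\
A_1^2: & 30,\ -4,\ 16 & \text{on the intervals ending at } \delta,\ \sqrt5,\ 3;\\
I_5': & 36,\ 24,\ 2,\ 10 & \text{on the intervals ending at } u^2,\ \kappa,\ 1,\ \tau.
\end{array}
\end{equation}
Here the successive walls have signature $13$ on the first line, $13,6$ on the second, and $30,13,6$ on the third.

Use the notation of the Appendix for representations of the rotation group. In type $I_5$ the module $X$ contains $5$, and in all smaller types it contains $4'$. Since $5\otimes2\supset6$ and $4'\otimes2\supset2'$, Corollary~\ref{cor:standard}(ii) gives $|\nu|^2\le11$ and $|\nu|^2\le31-12\sqrt5$ respectively. With~\eqref{eq:H3}, this settles the lines.

The increasing sets with $n(I)=0$ are
\[ \emptyset,\quad\{21,25\},\quad\{13,17,21,25\},\quad\{13,15,17,19,21,25\}, \]
and the set of all nonsimple roots. The first three are $s_2$-stable and contain no root orthogonal to $\alpha_2$, so they are unitary by Lemma~\ref{lem:regions}(iii). The fourth region has an edge on the line $I_5'$ that ends at $H''$, and~\eqref{eq:H3} shows that this edge is not unitary. The last region has $H$ in its closure, so it violates the bound. Points of type $A_1$ are covered by the remark after Lemma~\ref{lem:regions}.
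\end{proof}

\section{Unitary Parameters for Type $H_4$}\label{se:H4}

\subsection{Coordinates}
There are four kinds of planes. In the planes $A_2$, $I_5'$ and $I_5$, the space $V_M^\perp$ is spanned by a root system of the same type as $M$. Let $x$ and $y$ be the values of $\nu$ on its simple roots. In the plane $A_1^2$ write $\nu=(1,1,p,q)$ in the standard coordinates. Up to conjugacy $x\ge y\ge0$ and $p\ge q\ge0$, and we always assume this. In the planes $I_5'$ and $I_5$ put
\begin{align*}
(g_1,\dots,g_5)&=(\tau x+\tau y,\ \tau x+y,\ x+\tau y,\ x,\ y),\\
(h_1,\dots,h_5)&=(2\tau x+\tau^2y,\ \tau^2x+2\tau y,\ \tau^2x+y,\ x+\tau^2y,\ x-y).
\end{align*}
Both sequences are decreasing. On a line, a point is determined up to conjugacy by $|\nu|^2$. Put
\[ b_1=332-144\sqrt5\approx10.006,\qquad b_2=92-36\sqrt5\approx11.502. \]

\begin{theorem}\label{thm:H4}
In type $H_4$ the set $\U$ consists of the $W$-conjugates of the following.
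\begin{enumerate}
\item[(i)] The closures of the seven regions with antichains
\[ \emptyset,\ \{59\},\ \{57\},\ \{55\},\ \{51\},\ \{51,52\},\ \{47,48\}. \]
\item[(ii)] The twelve polygons
\[\begin{array}{lll}
A_2 & Q_1 & 2x+y\le\epsilon\\
 & Q_2 & x-y\le\epsilon\le x+2y,\quad x+y\le1\\
 & Q_3 & x-y\le\epsilon,\quad y\le1\le x,\quad \tau^2x+\sqrt5\,y\le6\\[3pt]
A_1^2 & Q_4 & p+uq\le\kappa\\
 & Q_5 & up+q\le\kappa\le p-uq\\
 & Q_6 & p-uq\le\kappa\le up+q,\quad p+q\le2\\
 & Q_7 & \kappa\le up-q,\quad p\le\delta\\[3pt]
I_5' & Q_8 & h_1\le\sqrt5\,u\\
 & Q_9 & h_3\le\sqrt5\,u\le h_2,\quad g_1\le1\\
 & Q_{10} & x\ge1,\quad h_2\ge\tau+2,\quad h_3\le5u\\[3pt]
I_5 & Q_{11},\ Q_{12} & \text{the same inequalities as } Q_8,\ Q_9.
\end{array}\]
\item[(iii)] The segment $|\nu|^2\le b_1$ on the line $A_1A_2$, the segment $|\nu|^2\le52-16\sqrt5$ on the line $H'$, and the segment $|\nu|^2\le60$ on the line $H$.
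\item[(iv)] Eight isolated points. These have $|\nu|^2=12$ on the line $A_1I_5$; $|\nu|^2=17$, $20$, $132-48\sqrt5$ on the line $H'$; and $|\nu|^2=80$, $72+24\sqrt5$, $132+48\sqrt5$, $332+144\sqrt5$ on the line $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that the listed sets are unitary, and that for each $F$ the unitary points of type $F$ are among them. The centers of all spherical flats of positive dimension lie in the listed sets, so for such flats we may assume $\eta\neq0$.

\step{1}: \textit{Discrete series.} Call $\nu$ distinguished if the number of roots with value $1$ exceeds the number with value $0$ by four. Heckman and Opdam~\cite{HO} prove that the central character of a spherical discrete series is distinguished. They also show that $H_4$ has 17 orbits of distinguished points (see also~\cite{Ch1}).

A point $t$ of a spherical line is distinguished exactly when $C(t)C(-t)$ has a simple zero there. The zeros listed in the Appendix thus give eight orbits on $H$, six on $H'$, and one on $A_1I_5$. By Lemma~\ref{lem:type} and Table~\ref{ta:flats}, such a point carries a spherical discrete series exactly when the zero of $C$ is positive. These are the points in (iv) and the point $|\nu|^2=60$ on $H$. They are unitary by Proposition~\ref{prop:dirac}(ii).

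The other two orbits are the regular vertices with antichains $\{25,26,27,28\}$ and $\{22,23,24,25\}$, found in~\cite[Appendix]{CK}. Their Gram matrices give $|\nu|^2=b_1$ and $b_2$. The first lies on a line $A_3$ and the second on a line $H^\circ$, so they are conjugate to vertices of $Q_3$ and $Q_{12}$. Each carries a discrete series by (F2). By Proposition~\ref{prop:dirac}(iii), these are the only central characters of discrete series with $|\nu|^2<12$.

\step{2}: \textit{Bounds.} Restrict $X$ to the rotation subgroup and use Frobenius reciprocity, in the notation of the Appendix. We find the following constituents, and Corollary~\ref{cor:standard}(ii) gives the bounds shown.
\[\begin{array}{l|cccc}
\text{type of }\nu & \emptyset,\dots,A_3 & I_5,\ A_1I_5 & H' & H\\ \hline
X\text{ contains} & (1,4') & (4',3) & (3,5) & (5,5)\\
X\otimes\SP\text{ contains} & (1,2') & (4',2) & (3,6) & (5,6)\\
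\nu\in\U\text{ implies }|\nu|^2\le & b_1 & b_2 & 52-16\sqrt5 & 60
\end{array}\]
The first column covers all spherical flats with $|\lambda|^2\le10$.

The bound $b_2$ also holds in the case excluded from that corollary. Suppose that $\nu\in\U$ has type $I_5$, lies on a line $H^\circ$, and has $|\nu|^2>b_2$. Then $|\nu|^2\ne12$, because that point of the line is $x=y=u^2$, which is the first point in (iv). By (F4), the $W$-character of $L(\nu)$ is $X-a\,\Ind H^\circ$ plus a combination of discrete series with central character $\nu$. If any occur, then $|\nu|^2>12$, so they contain neither $(3',1)$ nor $(4',3)$. These two representations have multiplicities $1$ and $2$ in $X$, and $1$ and $1$ in $\Ind H^\circ$. The first gives $a\le1$. So $L(\nu)$ contains the second, contrary to Proposition~\ref{prop:dirac}(i).

\step{3}: \textit{The types $H$, $H'$, $A_1I_5$ and $I_5$.} On the lines $H$ and $H'$, the function $C$ has a simple pole at $0$. No discrete series occurs on them before the bound of Step 2. So these segments are unitary, by Lemma~\ref{lem:center} and Corollary~\ref{cor:standard}(i).

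In the disc $|\nu|^2\le b_2$ of the plane $I_5$, the module $X$ is simple off the lines $g_i=1$ and $h_i=\sqrt5\,u$. These are the lines $A_1I_5$ and $H^\circ$. The part $g_1<1$ has four pieces. Two of them are the interiors of $Q_{11}$ and $Q_{12}$, and they meet the diagonal $x=y$. There $X$ is induced from $\sigma$ times a complementary series of $A_1$, so it is unitary. The other two meet the axis $y=0$, where $X$ is induced from a nonunitary module of $H_3$.

The part $g_2<1<g_1$ has two pieces. Each has the vertex $x=y=u^2$, where $|\nu|^2=12$, so by Step 2 neither is unitary. The part $g_2>1$ misses the disc. Finally, the edges of $Q_{11}$ and $Q_{12}$ cover, up to conjugacy, all points of $A_1I_5$ and $H^\circ$ with $|\nu|^2\le b_2$.

\step{4}: \textit{Nonunitarity in the other planes.} The walls that meet the disc $|\nu|^2\le b_1$ are given in Table~\ref{ta:walls}. Within the disc, $X$ is simple on each cell.

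The polygons $Q_1,Q_2,Q_8,Q_9$ are unitary because they meet the diagonal, as in Step 3. The polygons $Q_4,Q_5,Q_7$ meet the axis $q=0$, where $X$ is induced from a unitary module of $H_3$. The polygon $Q_6$ meets the segment $p=q<1$. There $X$ is induced from a module of $A_3$, which is unitary by Lemma~\ref{lem:center} and row 4 of Table~\ref{ta:C}. In particular the three central cells are unitary.

Now let $\nu$ be a unitary point of a cell in the plane $F$. Write $m(F)$ for the vector of multiplicities in Table~\ref{ta:flats}. By Lemma~\ref{lem:cross}(ii), the sum of $m(F)-m(G)$, over the walls $G$ separating $\nu$ from the center, is even in every coordinate.

A point of the disc beyond a wall $A_3$ is separated from the center by that wall and by exactly two walls $A_1A_2$. The first coordinate excludes such a point. For the other kinds of walls in a given plane, the vectors $m(F)-m(G)$ are linearly independent modulo 2. Hence \textit{each kind of wall is crossed an even number of times}. We go through the possibilities.

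In the plane $A_2$, either $2x+y<\epsilon$, or $x-y<\epsilon<x+2y$. Also either $x+y<1$, or $y<1<x$. This leaves $Q_1$, $Q_2$ and $Q_3$.

In the plane $A_1^2$, either $p<\delta$ or $q>\delta$. In the second case, the count of walls $A_2$ forces $p>\sqrt5$. Within the disc, exactly three walls $A_1I_5'$ are then crossed, which is impossible. In the first case, the count of walls $A_2$ forces $p+q<2$. The count of walls $A_1I_5'$ then leaves $Q_4,\dots,Q_7$.

In the plane $I_5'$, note that
\[ h_3-\sqrt5\,u\,g_2=\sqrt5\,u\,g_3-h_4=u^2(x-y)\ge0. \]
If $g_1<1$, then $h_4<\sqrt5\,u$ and $h_1<2$, which leaves $Q_8$ and $Q_9$. If $g_3<1<g_2$, exactly three walls $A_1^2$ are crossed. So suppose $y<1<x$. Then $h_3>\sqrt5\,u$, and parity gives $h_4>\sqrt5\,u$. Hence $h_1=h_4+\sqrt5\,x>\tau+2$, and parity gives $h_2>\tau+2$. The set $x>1$, $h_4>5u$ misses the disc, since its corner is the point of its closure nearest the center and has $|\nu|^2=b_1$. So exactly two walls $H''$ are crossed, and $h_3<5u$. This leaves $Q_{10}$.

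\step{5}: \textit{The polygon $Q_3$ and the lines in its plane.} On the line $A_1A_2$, the module $X$ is simple for $5<|\nu|^2<10$, since no flat with a longer center comes this close to the origin. The line contains an edge of $Q_2$, so its signature in this range is $10$.

Label a cell on the inner side of the wall $A_3$ by the numbers of walls $H''$ and $A_1A_2$ that separate it from the center. Starting from $Q_2$, formula~\eqref{eq:cross} gives these signatures in turn:
\[\begin{array}{l|ccccc}
\text{cell} & (2,0) & (2,1) & (2,2) & (3,2) & (3,1)\\ \hline
\text{signature of the wall crossed} & & 10 & 10 & 13 & 10\\
\text{signature of the cell} & 20 & 0 & 20 & 6 & 14
\end{array}\]
The third entry shows that $Q_3$, the cell $(2,2)$, is unitary. This justifies the value $13$ on its edge in the next column.

The edges of $Q_3$ complete the segment on $A_1A_2$ up to $b_1$, and cover the line $A_3$ up to $b_1$. On the line $H''$ write $|\nu|^2=|\lambda|^2+t^2$. The edges of $Q_1$ and $Q_2$ cover $0\le t\le1$, and an edge of $Q_3$ covers $t\ge2-\epsilon$ up to the bound. The gap separates the cells $(2,1)$ and $(3,1)$, so its generic signature is $7\ne13$. By Corollary~\ref{cor:standard}(i), it contains no unitary point of type $H''$.

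\step{6}: \textit{The polygon $Q_{10}$ and the line $A_1I_5'$.} Let $\nu_*$ be the point $(x,y)=(\sqrt5\,u,0)$ of the plane $I_5'$. It lies on the wall $h_5=\sqrt5\,u$ and has $g_1=\sqrt5$. By rows 8 and 6 of Table~\ref{ta:C}, it is conjugate to $(p,q)=(\sqrt5,u^3)$, and this wall becomes the line $q=u^3$. By rows 6 and 7, it is also conjugate to the point $(x,y)=(\sqrt5\,u,u^3)$ of the plane $A_2$, which is interior to the cell $(3,2)$. So all points of type $A_2$ near $\nu_*$ have signature $6$.

In the plane $A_1^2$, just two walls pass through $\nu_*$, namely $p=\sqrt5$ and $p-q=2$. The cell with $p<\sqrt5$ and $p-q>2$ reaches the axis $q=0$, so it has signature $-4$ by~\eqref{eq:H3}. On both sides of $\nu_*$, the line $q=u^3$ therefore has signature $12+4=16$.

Return to the plane $I_5'$, and start on the axis $y=0$ just to the left of $\nu_*$. There the signature is $10$, by~\eqref{eq:H3}. Turn about $\nu_*$. Crossing $h_4=\sqrt5\,u$ gives $32-10=22$. Crossing $h_2=\tau+2$ next gives $12-22=-10$. We are now separated from $Q_{10}$ only by the wall $h_3=5u$. On that edge of $Q_{10}$ we have $6<|\nu|^2<8$, so it is conjugate to part of an edge of $Q_3$ and has signature $13$. Thus $Q_{10}$ has signature $26+10=36$, and it is unitary.

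On the line $A_1I_5'$ write $|\nu|^2=|\lambda|^2+(\tau+2)t^2$. Below the bound, the positive zeros of $C$ are
\[ 12-7\tau<\kappa<1<6-3\tau, \]
and all but $\kappa$ are simple. The edges of $Q_4$ and $Q_6$ cover $[0,12-7\tau]$, and an edge of $Q_{10}$ covers $[1,6-3\tau]$. Each of the three remaining intervals meets one of these two at a simple zero. By Lemma~\ref{lem:cross}(i), none of them is unitary.

\step{7}: \textit{Regions.} Let $I$ be the increasing set of a unitary region, so that $n(I)=0$. In~\cite[Figure 2]{CK}, covering relations give a perfect matching between rows $2j$ and $2j+1$. So $I$ contains no simple root, and it meets these two rows in equally many roots. Its intersection with them is empty, everything, or one of the following:
\begin{gather*}
\{51,53\},\quad\{48,50\},\quad\{43,46\},\quad\{42,43,45,46\},\quad\{35,38\},\\
\{35,36,38,39\},\quad\{29,30,32,33\},\quad\{22,23,24,26,27,28\}.
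\end{gather*}
This list is for rows 6 and higher. The roots $\alpha_{23}$ and $\alpha_{24}$ meet at $144^\circ$, so if both are in $I$ then $|\nu|^2>4\tau^2>b_1$. Hence $I$ misses row 7, and with it all earlier rows. There remain eighteen antichains, all giving nonempty regions by~\cite[Theorem 4.3]{CK}. We treat them in four groups.

(a) For $\emptyset$, $\{59\}$, $\{57\}$, $\{55\}$ and $\{51\}$ the set $I$ is stable under $s_4$, and for $\{51,52\}$ it is stable under $s_3$. The inducing region of $H_3$ in Lemma~\ref{lem:regions}(iii) has at most four roots in its increasing set. It has $n=0$, since $V'$ restricts to the corresponding representation of $H_3$ plus the trivial one. By the proof of Theorem~\ref{thm:H3} it is unitary, and so are these six regions.

(b) For $\{48,51\}$ and $\{43,51\}$ the set $I$ is stable under $s_3$. For $\{43,47\}$ and $\{42,43\}$ it is stable under $s_2$. For $\{41,42,43\}$ and $\{35\}$ it is stable under $s_1$. In each case six roots of $I$ are fixed, so the region is not unitary.

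(c) The regions
\[ \{35,36\},\quad\{35,36,37\},\quad\{29,30\},\quad\{29,30,37\},\quad\{29,30,31\} \]
have edges on the lines defined, respectively, by the antichains
\[ \{32,33,40\},\quad\{32,33,34\},\quad\{29,30,40\},\quad\{26,27,37\},\quad\{29,30,31\}. \]
These are maximal antichains whose lines meet the open chamber~\cite[Appendix]{CK}. The first edge ends at $u^4\omega_1+u^2\omega_4$, where $(\alpha_{60}\mid\nu)=\sqrt5$. The other four lie on lines $A_1A_2$. So each closed edge has a point with $|\nu|^2\ge5$. Each of the five triples contains an orthogonal pair, so the region has a face in a plane $A_1^2$ that reaches this point. But $|\nu|^2<4.5$ on $Q_4,\dots,Q_7$. By Step 4, the face is not unitary, and so neither is the region.

(d) The last region has $I=\{47,\dots,60\}$. It has an edge on the line defined by $\{44,45,46\}$, which is a line $A_1I_5'$. The edge ends at the center $\frac12u^3(\omega_1+\omega_3)$ of this line. The roots $\alpha_{44}$ and $\alpha_{45}$ are orthogonal, and they define a face of the region in a plane $A_1^2$. This face lies on the inner side of the wall given by $\alpha_{46}$, and it reaches the center of that wall. So it lies in a conjugate of $Q_4$, and its signature is $30$.

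Applying~\eqref{eq:cross} three times shows that the signatures of the four regions around the face add up to $120$. The regions $I\cup\{44\}$ and $I\cup\{45\}$ have signature zero, by Lemma~\ref{lem:regions}(i). The set $I\cup\{44,45\}$ is $s_4$-stable, has six fixed roots, and has $n=2$. The only increasing set of $H_3$ with six elements and $n=2$ is $\{10,13,17,19,21,25\}$. That set is $s_2$-stable and fixes $\alpha_{10}$ and $\alpha_{19}$. So the form is induced from a form of signature zero for $A_1^2$. Therefore our region has signature $120$, and it is unitary.

The remark after Lemma~\ref{lem:regions} covers the points of type $A_1$. This completes the proof.
\end{proof}

\subsection{Remark}
The region in (d) is the simplex
\[ (\alpha_{44}\mid\nu),\ (\alpha_{45}\mid\nu),\ (\alpha_{46}\mid\nu)<1<(\alpha_{47}\mid\nu),\ (\alpha_{48}\mid\nu). \]
Its increasing set is stable under no simple reflection, so it has no facet on a wall of the chamber. Removing $\alpha_{47}$ and then $\alpha_{49}$ is a move of Yu's kind, and it leads to the nonunitary region $\{48,51\}$ in (b).

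\appendix
\section*{Appendix. Calculations used in the proofs}

The double cover of the rotation group of $H_3$ is the binary icosahedral group $\Gamma$. We name its irreducible representations by dimension. Those that factor through $A_5$ are $1,3,5,4',3'$, and the others are $2,4,6,2'$. For $H_4$ the double cover is $\Gamma\times\Gamma$, with $V=(2,2)$ and $\SP=(2,1)\oplus(1,2)$, and $H_3$ gives the diagonal.

Let $a$, $b$, $c$ be the scalars by which the class sums of $\Gamma$ with angles $60^\circ$, $36^\circ$, $72^\circ$ act. Grouping pairs of roots by the plane they span gives
\[ Z^2=15+a+3b+c\quad(H_3),\qquad Z^2=60+aa'+3bb'+cc'\quad(H_4). \]
For $H_3$ the values on $2,4,6,2'$ are $31+12\sqrt5$, $16$, $11$, $31-12\sqrt5$. For $H_4$ they are in Table~\ref{ta:dirac}. Up to normalization these values are in~\cite{Ch1}.

\begin{table}[!ht]
\caption{Eigenvalues of $Z^2$ in type $H_4$}\label{ta:dirac}
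$\begin{array}{|c||c|c|c|c|}\hline
 & 2 & 4 & 6 & 2'\\ \hline\hline
1 & 332+144\sqrt5 & 32 & 12 & 332-144\sqrt5\\
3 & 132+48\sqrt5 & 72+24\sqrt5 & 52-16\sqrt5 & 12\\
5 & 20 & 80 & 60 & 20\\
4' & 92-36\sqrt5 & 17 & 72 & 92+36\sqrt5\\
3' & 12 & 72-24\sqrt5 & 52+16\sqrt5 & 132-48\sqrt5\\ \hline
\end{array}$
\end{table}

As a representation of $I_2(5)$, the module $I_5'$ is the sum of the trivial and reflection representations. The modules $H'$ and $H^\circ$ are constituents of modules induced from $I_5$, which restrict to $1+3+3'+5$. The module $H''$ is a constituent of one induced from $A_2$, which restricts to $1+3+3'+4'+4'+5$. A nontrivial simple spherical module contains $V$. At $H^\circ$ the spherical module has dimension $9$. Comparing dimensions gives $H'=1+3$, $H''=1+3+4'+5$ and $H^\circ=3'$. The vector $m(F)$ in Table~\ref{ta:flats} lists $\dim\mathrm{Hom}_W(E,X)$ for $E=V,\,V',\,S^2V,\,S^2V'$ in type $H_4$.

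\begin{table}[!ht]
\caption{Flats, in order of increasing $|\lambda|$}\label{ta:flats}
$\begin{array}{|c|c|c|c||c|c|c|c|}\hline
F & |\lambda|^2 & \dim X & m(F) & F & |\lambda|^2 & \dim X & m(F)\\ \hline\hline
\emptyset & 0 & 120 & & A_1A_2 & 5 & 10 & 1,1,3,3\\
A_1 & 1 & 60 & & A_3 & 10 & 5 & 1,1,2,2\\
I_5' & 6-2\sqrt5 & 36 & 3,2,6,5 & I_5 & 6+2\sqrt5 & 12 & \\
A_1^2 & 2 & 30 & 2,2,5,5 & H^\circ & 11 & 3 & \\
A_1I_5' & 7-2\sqrt5 & 18 & 2,1,4,4 & A_1I_5 & 7+2\sqrt5 & 6 & \\
A_2 & 4 & 20 & 2,2,4,4 & H' & 16 & 4 & \\
H'' & 31-12\sqrt5 & 13 & 2,1,4,3 & H & 31+12\sqrt5 & 1 & \\ \hline
\end{array}$
\end{table}

Each function in Table~\ref{ta:C} is a quotient of monic polynomials in $t$. It is obtained by cancellation from the values of the roots on the line. For row 6 these are the values on $(1,1,t)$. For row 7 they are $t+\{0,\pm\tau\}$, $\tau t+\{\pm u,\pm1,\pm\tau\}$ and $\tau^2t+\{0,\pm u\}$. For row 9 they are $t+\{0,\pm\tau,\pm\tau^2\}$ and $\tau t+\{0,\pm1,\pm\tau\}$. For row 8 the offsets of row 9 are multiplied by $u^2$. All unlabelled zeros in rows 6--9 have $|\nu|^2\ge11$.

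\begin{table}[!ht]
\caption{The functions $C_N$, with the types at their zeros}\label{ta:C}
\small
$\begin{array}{|c|c|c|c|l|l|}\hline
 & F & N & |\eta|^2 & \text{zeros} & \text{poles}\\ \hline\hline
1 & \text{any} & M\times A_1 & t^2 & 1\ (A_1F) & 0\\
2 & A_1^2 & A_1A_2 & t^2/3 & 3\ (A_1A_2) & -1\\
3 & A_1^2 & A_1I_2(5) & t^2/(3-\tau) & \kappa\ (A_1I_5'),\ \tau+2\ (A_1I_5) & -u^2,-\tau\\
4 & A_1^2 & A_3 & 2t^2 & 1\ (A_2),\ 2\ (A_3) & 0,-1\\
5 & A_2 & A_3 & 3t^2/2 & 2\ (A_3) & -1\\
6 & A_1^2 & H_3 & t^2 & \delta\ (H''),\ \sqrt5\ (A_2),\ 3,\ \tau^3,\ \delta+6 & 0,-1,-1,-\sqrt5,-\tau^3\\
7 & A_2 & H_3 & 3\tau^2t^2 & u^4\ (H''),\ 1,\ 2u,\ \tau^2 & 0,-u^3,-1,-\tau\\
8 & I_5' & H_3 & (\tau+2)t^2 & u^2\ (A_1^2),\ \kappa\ (H''),\ 1\ (A_2),\ \tau,\ 2 & 0,-u^3,-u^2,-u,-1\\
9 & I_5 & H_3 & (\tau+2)t^2 & -u^2,\ 2u\ (H'),\ \tau+2\ (H) & 0,-1,-\tau^2\\ \hline
\end{array}$
\end{table}

To find the walls in a plane, project the roots to $V_M^\perp$. The standard roots of $H_4$ are the coordinate vectors and their negatives, the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$, and the even permutations of $\frac12(\pm\tau,\pm1,\pm u,0)$. In the planes $I_5'$ and $I_5$, row 1 applies with $t=g_i$, and row 8 or 9 with $t=h_i/(\tau+2)$. In the plane $A_2$, row 7 applies with $t=(x-y)/3\tau$, row 5 with $t=(\tau^2x+\sqrt5\,y)/3$, and row 1 with $t=x$, together with their images under the symmetries of the plane.

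\begin{table}[!ht]
\caption{Walls in the disc $|\nu|^2\le b_1$}\label{ta:walls}
\small
$\begin{array}{|c||l|l|l|}\hline
\text{plane} & A_2 & A_1^2 & I_5'\\ \hline
|\eta|^2 & \frac43(x^2+xy+y^2) & p^2+q^2 & g_1^2+h_5^2/(\tau+2)\\ \hline\hline
A_1^2 & & & h_i=\sqrt5\,u\\
A_1I_5' & & p\pm uq=\kappa,\ \ up\pm q=\kappa & g_i=1\\
A_2 & & p\pm q=2,\ \ p=\sqrt5 & h_i=\tau+2\\
H'' & 2x+y,\ x+2y,\ x-y=\epsilon & p=\delta,\ \ q=\delta & h_i=5u\\
A_1A_2 & x+y,\ x,\ y=1 & \tau p\pm uq=3,\ \ up+\tau q=3 & \\
A_3 & \tau^2x+\sqrt5\,y=6 & p+q=4 & \\ \hline
\end{array}$
\end{table}

On a line lying in a plane, $C$ is the product of the factors of that plane which vary along the line. Write $C_8$ and $C_9$ for the functions in rows 8 and 9. On the line $A_1I_5'$, with $|\eta|^2=(\tau+2)t^2$, we get
\[ C(t)=C_8(t)\prod_\pm\Bigl(1-\frac2{\sqrt5\,t\pm\tau}\Bigr)\Bigl(1-\frac2{(\tau+2)t\pm u}\Bigr)
C_8\Bigl(\frac{ut\pm1}2\Bigr)C_8\Bigl(\frac{\tau t\pm u}2\Bigr). \]
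The bound $b_1$ is reached at $t=16-9\tau$, and cancellation gives the zeros used in Step 6. For the line $A_1I_5$ replace $C_8$ by $C_9$. Then $C$ has a simple zero at $t=u^2$, where $|\nu|^2=12$, and it is finite and nonzero at $-u^2$.

On the lines $H'$ and $H$ put $z=2u$ and $z=\tau+2$ respectively, and let $|\eta|^2=t^2$. Then
\[ C(t)=\Bigl(1-\frac1t\Bigr)\prod_\pm\Bigl(1-\frac2{\tau t\pm\sqrt5\,z}\Bigr)\Bigl(1-\frac2{ut\pm(\tau+2)z}\Bigr)
C_9\Bigl(\frac{t\pm uz}2\Bigr)C_9\Bigl(\frac{ut\pm\tau z}2\Bigr). \]
Both functions have a simple pole at $0$. For $H'$ the zeros with $|t|<6$ are
\[ 1,\quad2,\quad4\sqrt5-6;\qquad4-2\sqrt5,\quad2\sqrt5-6,\quad-4. \]
For $H$ the zeros are
\[ 2\sqrt5-3,\ \ 3\sqrt5-2,\ \ 6+\sqrt5,\ \ 9+2\sqrt5,\ \ 11+6\sqrt5;\qquad
\sqrt5-6,\ \ -1-2\sqrt5,\ \ -4-3\sqrt5. \]
Each of these zeros is simple, and its negative is neither a zero nor a pole.

\end{document}
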